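\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}[1]{\xrightarrow{\,#1\,}}

\title{A short proof of a double-logarithmic\\ Erd\H{o}s--Rogers bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f^{(k)}_{t,s}(N)$ be the size of the largest $K^{(k)}_t$-free vertex set that can be guaranteed in a $K^{(k)}_s$-free $k$-graph of order $N$. Du, Hu, Liu and Wang proved that $f^{(4)}_{5,s}(N)=(\log\log N)^{\Theta(1)}$ for all $s\ge 11$, in partial answer to a conjecture of Mubayi and Suk.

We give a short proof of their theorem. We modify their hypergraph so that it is governed by one additive equation and one congruence modulo $2$. Its clique number is then bounded by a single sum, and a parity argument finds a $K^{(4)}_5$ in every large set. The exponent in the upper bound drops from $11$ to $7$. We also give a short derivation of the corresponding result for $k\ge5$ and $s\ge k+7$.
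\end{abstract}

\section{Introduction}

We write $k$-graph for $k$-uniform hypergraph, and $K^{(k)}_s$ for the complete $k$-graph of order $s$. Logarithms have base $2$, and $\log_{(i)}$ is the logarithm iterated $i$ times. Implied constants may depend on $k$ and $s$.

For a $k$-graph $H$, let $\alpha_t(H)$ be the maximum size of a vertex set spanning no $K^{(k)}_t$. For $k\le t<s$, the \emph{Erd\H{o}s--Rogers function} $f^{(k)}_{t,s}(N)$ is the minimum of $\alpha_t(H)$ over all $K^{(k)}_s$-free $k$-graphs $H$ of order $N$. It is nondecreasing in $N$ and nonincreasing in $s$. Its study goes back to Erd\H{o}s and Rogers \cite{ERo} for graphs, and to Dudek and Mubayi \cite{DM} for hypergraphs.

The case $t=k$ is the off-diagonal Ramsey problem. The classical bound of Erd\H{o}s and Rado \cite{ERa} says that, for fixed $s>k\ge3$, every $K^{(k)}_s$-free $k$-graph of order $N$ has an independent set of size $(\log_{(k-2)}N)^{\Omega(1)}$. Such a set spans no $K^{(k)}_{k+1}$, so
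\begin{equation}\label{lower}
f^{(k)}_{k+1,s}(N)\ge(\log_{(k-2)}N)^{\Omega(1)}\qquad\text{for } s\ge k+2.
\end{equation}
Mubayi and Suk predicted that this is the right number of logarithms.

\begin{conjecture}[Mubayi and Suk \cite{MS1}]\label{conj}
If $k\ge4$ and $s\ge k+2$, then $f^{(k)}_{k+1,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$.
\end{conjecture}

They proved the upper bound $O(\log_{(k-13)}N)$ for $k\ge14$. For $k\ge5$, Fan, Hu, Lin and Lu \cite{FHLL} obtained $O(\log_{(k-3)}N)$, and for $k\ge4$, Lin and Niu \cite{LN} recently obtained $(\log_{(k-3)}N)^{o(1)}$. Du, Hu, Liu and Wang \cite{DHLW} proved the conjecture for $s\ge k+7$. Their main result is the case $k=4$, where they showed that $f^{(4)}_{5,11}(N)=O((\log\log N)^{11})$. Related constructions have since given double-exponential lower bounds for the Ramsey number $r_4(5,n)$ \cite{DHLW2,FLLN}, but we know of no other proof of the theorem of \cite{DHLW}. In this paper we give a simpler one, which also yields a smaller exponent.

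\begin{theorem}\label{main}
Let $s\ge11$. Then $f^{(4)}_{5,s}(N)=O((\log\log N)^7)$, and consequently $f^{(4)}_{5,s}(N)=(\log\log N)^{\Theta(1)}$.
\end{theorem}

As in \cite{DHLW}, higher uniformities follow by stepping up.

\begin{corollary}\label{cor}
If $k\ge5$ and $s\ge k+7$, then $f^{(k)}_{k+1,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$.
\end{corollary}

Our hypergraph is a modification of the one in \cite{DHLW}, which, like an earlier construction of Mubayi and Suk \cite{MS2}, steps up directly from a coloring of pairs to a $4$-graph. From \cite{DHLW} we keep the random $3$-coloring, two of the three families of edges, and the two shapes of $K^{(4)}_5$ that we look for. We read the colors as lengths $1,2,3$ and replace the five clauses defining the third family by one congruence. This agrees with three of those clauses and changes the other two. It makes both long parts of the original argument unnecessary.
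\begin{itemize}
\item In \cite{DHLW}, large cliques are excluded by a nested case analysis of the positions and colors of successive maxima. Here each side of a clique is bounded in terms of a sum of lengths, and that sum is itself a length, so it is at most $3$. One argument covers both sides.
\item In \cite{DHLW}, a $K^{(4)}_5$ is found by building eleven layers of local maxima and eliminating the three colors in turn. Here we walk once down a binary tree and apply the pigeonhole principle. This gives five nodes on which the congruence cannot always fail.
\end{itemize}
Apart from the Erd\H{o}s--Rado bound \eqref{lower}, everything we use is proved below.

\section{Properties of the stepping-up tree}\label{tree}

We use the binary tree form of the Erd\H{o}s--Hajnal stepping-up technique. The material in this section is standard; see \cite{RRSSS} and especially He, Nie, Wigderson and Yu \cite[Section 2]{HNWY}, who prove a close relative of Lemma \ref{split}.

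Let $S\subseteq\{0,1\}^D$ with $|S|\ge2$. The \emph{level} $\delta(S)\in[D]=\{1,\dots,D\}$ is the largest coordinate that is not constant on $S$. The value of this coordinate splits $S$ into two nonempty \emph{parts} $S^0$ and $S^1$. If $R\subseteq S$ meets both parts, then $\delta(R)=\delta(S)$ and $R^\eps=R\cap S^\eps$ for $\eps\in\{0,1\}$.

Splitting repeatedly produces a binary tree whose leaves are the single vertices of $S$. The sets of size at least $2$ in this tree, including $S$ itself, are the \emph{nodes} of $S$. There are exactly $|S|-1$ of them. For nodes $A,B$ we write $A\dir{\eps}B$ if $B\subseteq A^\eps$, and in this case $\delta(A)>\delta(B)$. A sequence of nodes
\[
A_1\dir{\eps_1}A_2\dir{\eps_2}\cdots\dir{\eps_{r-1}}A_r
\]
is a \emph{chain} with \emph{directions} $\eps_1,\dots,\eps_{r-1}$. Since $A_i\dir{\eps_i}A_j$ whenever $i<j$, a subsequence of a chain is again a chain. A \emph{realization} of the chain is an $(r+1)$-set consisting of one vertex of $A_i^{1-\eps_i}$ for each $i<r$ and one vertex from each part of $A_r$.

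\medskip
\noindent\textbf{Property I.} The nodes of a realization form a chain with the same levels and directions as the original chain.
\medskip

Indeed, if $R$ is the realization, then $R\cap A_i$ meets both parts of $A_i$. For $i<r$, its part with index $\eps_i$ is $R\cap A_{i+1}$ and its other part is a single vertex.

We call $S$ an \emph{$\eps$-comb} if $|A^{1-\eps}|=1$ for every node $A$ of $S$, that is, if all its nodes form one chain with every direction equal to $\eps$. A \emph{comb} is a $0$-comb or a $1$-comb. Its \emph{levels} are the levels of its nodes.

\medskip
\noindent\textbf{Property II.} Every subset of size at least $2$ of an $\eps$-comb $S$ is an $\eps$-comb whose levels are levels of $S$. Conversely, any $r\ge1$ levels of $S$ are the levels of some $(r+1)$-subset.
\medskip

For the first statement, let $B\subseteq S$ with $|B|\ge2$, and let $A$ be the smallest node of $S$ containing $B$. Then $B$ meets both parts of $A$, so $\delta(B)=\delta(A)$ and $|B^{1-\eps}|=1$. The second statement follows from Property I.

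\begin{lemma}\label{split}
Suppose that $Q$ contains no comb with $n$ levels. Then every node $S$ of $Q$ contains a node whose two parts each have more than $|S|/(2n)$ vertices.
\end{lemma}

\begin{proof}
Starting from $S$, repeatedly keep a largest part and discard the other, until one vertex remains. For each $\eps$, the nodes at which part $\eps$ is kept form a chain with all directions $\eps$, so by Property I there are fewer than $n$ of them. If the largest discarded part has size $b$, then $|S|\le(2n-2)b+1<2nb$. The node at which that part was discarded is as required.
\end{proof}

\section{The upper bound for $f^{(4)}_{5,11}(N)$}

We begin with the coloring of \cite[Lemma 3.1]{DHLW}, with red, blue and green renamed $1$, $2$ and $3$.

\begin{lemma}\label{color}
Let $c=10^{-5}$, $n\ge4$ and $D=\lfloor2^{cn}\rfloor$. There is a map $\phi:\binom{[D]}2\to\{1,2,3\}$ such that every $n$-subset of $[D]$ has elements $a_1<a_2<a_3<a_4$ with $\phi(a_i,a_j)=j-i$ for all $i<j$.
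\end{lemma}

\begin{proof}
Choose the values of $\phi$ uniformly and independently. In a given $n$-set, we can greedily select at least $\binom n4/\bigl(6\binom{n-2}2\bigr)\ge n^2/100$ quadruples, no two of which share a pair. Each has the required pattern with probability $3^{-6}$, independently of the others. So the probability that some $n$-set fails is at most $2^{cn^2}e^{-n^2/72900}<1$.
\end{proof}

Fix such $n$, $D$ and $\phi$. Define a coloring $\chi$ with values in $\mathbb Z/2\mathbb Z$ by
\[
\chi=0\ \text{ if }\ \phi=1,\qquad\qquad \chi=1\ \text{ if }\ \phi\in\{2,3\}.
\]
Note that both classes $\{1\}$ and $\{2,3\}$ are \emph{sum-free}: neither contains a solution of $x+y=z$. For nodes $A\supsetneq B$ we abbreviate $\phi(\delta(A),\delta(B))$ to $\phi(AB)$, and likewise for $\chi$. Call a chain $A\dir{\eps}B\dir{\eta}C$ \emph{good} if
\begin{enumerate}
\item[$(\Xi)$] $\eps=\eta$ and $\phi(AB)+\phi(BC)=\phi(AC)$, or
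\item[$(\Gamma)$] $\eps\ne\eta$ and $\chi(AB)=\chi(AC)=\chi(BC)+\eps$ in $\mathbb Z/2\mathbb Z$.
\end{enumerate}
A $4$-set is \emph{balanced} if both its parts have size $2$. Otherwise its three nodes form a chain. Let $H$ be the $4$-graph on $\{0,1\}^D$ whose edges are the balanced $4$-sets and the $4$-sets whose nodes form a good chain.

\subsection{$H$ is $K^{(4)}_{11}$-free}\label{clique}

Let $P$ be a clique of $H$ with $|P|\ge4$. By Property I, every chain of three nodes of $P$ is good. We show that for each $\eps$ at most four nodes lie in $P^\eps$. Then $P$ has at most $1+4+4$ nodes, so $|P|\le10$.

We may assume that $|P^\eps|\ge2$. Put $B_0=P$ and $B_i=B_{i-1}^\eps$, stopping at the node $B_r$ with $|B_r^\eps|=1$. For $i\in[r]$, let $w_i=\phi(B_{i-1}B_i)$, and let $\mathcal X_i$ be the set of nodes contained in $B_i^{1-\eps}$. The nodes in $P^\eps$ are $B_1,\dots,B_r$ and the members of $\mathcal X_1,\dots,\mathcal X_r$. By $(\Xi)$,
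\begin{equation}\label{sum}
\phi(PB_i)=w_1+\dots+w_i\qquad\text{for }i\in[r].
\end{equation}

\begin{claim}\label{count}
We have $|\mathcal X_1|\le w_1$, and $|\mathcal X_i|\le w_i-1$ for $2\le i\le r$.
\end{claim}

\begin{proof}
Let $i\in[r]$, and suppose that $X\dir{1-\eps}Y$ for some $X,Y\in\mathcal X_i$. Applying $(\Gamma)$ to $(P,B_i,X)$, $(P,B_i,Y)$ and $(P,X,Y)$ gives $\chi(B_iX)=\chi(XY)=\chi(B_iY)$. But $\phi(B_iX)+\phi(XY)=\phi(B_iY)$ by $(\Xi)$, which is impossible in a sum-free class. Hence $\mathcal X_i$, if nonempty, is a chain with all directions $\eps$. By $(\Xi)$, the number $\phi(PX)$ strictly increases as $X$ runs down this chain. Thus \emph{the numbers $\phi(PX)$ with $X\in\mathcal X_i$ are distinct}.

For $i=1$, rule $(\Gamma)$ puts all these numbers in the same class as $w_1$. That class has at most $w_1$ elements, so $|\mathcal X_1|\le w_1$.

For $i\ge2$, we may assume that there is some $X\in\mathcal X_i$. Applying $(\Gamma)$ to $(P,B_i,X)$ and $(B_{i-1},B_i,X)$ gives
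\[
\chi(B_{i-1}B_i)=\chi(B_{i-1}X)=\chi(PB_i)=1,
\]
where the last equality follows from \eqref{sum}. So $w_i\ge2$ and $\phi(PX)=\phi(PB_{i-1})+\phi(B_{i-1}X)\ge3$. This leaves only one possible value for $\phi(PX)$, and therefore $|\mathcal X_i|=1\le w_i-1$.
\end{proof}

By Claim \ref{count} and \eqref{sum}, the number of nodes in $P^\eps$ is
\[
\sum_{i=1}^r\bigl(1+|\mathcal X_i|\bigr)\le1+\sum_{i=1}^r w_i=1+\phi(PB_r)\le4,
\]
as required.

\subsection{$\alpha_5(H)<(2n)^7$}

Suppose that a set $Q$ of $(2n)^7$ vertices spans no $K^{(4)}_5$. Then $Q$ contains no comb with $n$ levels. Otherwise Lemma \ref{color} and Property II would give a comb on five vertices whose levels $a_1<\dots<a_4$ satisfy $\phi(a_i,a_j)=j-i$, and all its $4$-subsets would be edges by $(\Xi)$. So Lemma \ref{split} applies to $Q$.

\begin{claim}\label{force}
Let $A\dir{\eps}B\dir{1-\eps}C$ be nodes of $Q$ with $|A^{1-\eps}|\ge2$. If $\chi(AB)=\chi(AC)$, then $\chi(BC)=\chi(AB)+\eps+1$.
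\end{claim}

\begin{proof}
If not, the chain is good by $(\Gamma)$. Take a realization and add a second vertex of $A^{1-\eps}$. Two of the $4$-subsets of the resulting $5$-set realize the chain, and the other three are balanced. This is a $K^{(4)}_5$ in $Q$, a contradiction.
\end{proof}

We now walk down the tree. Let $S_0=Q$. For $i=0,\dots,6$, given a node $S_i$ with $|S_i|\ge(2n)^{7-i}$, use Lemma \ref{split} to choose a node $A_i\subseteq S_i$ whose parts both have more than $(2n)^{6-i}$ vertices, and hence at least two. Put $S_{i+1}=A_i^{\eps_i}$, where $\eps_0=0$ and
\[
\eps_i=\bigl|\{j\in[i]:\chi(A_0A_j)=\chi(A_0A_i)\}\bigr|\bmod 2\qquad\text{for }i\ge1.
\]
In words, at the successive occurrences of each value of $\chi(A_0A_i)$ we take the directions $1,0,1,\dots$. Finally, let $A_7=S_7$.

Some value $t$ occurs at least four times among $\chi(A_0A_1),\dots,\chi(A_0A_7)$. Its first four occurrences, together with $X_0=A_0$, give a chain
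\[
X_0\dir{0}X_1\dir{1}X_2\dir{0}X_3\dir{1}X_4 .
\]
Write $\chi_{ij}=\chi(X_iX_j)$, so that $\chi_{01}=\chi_{02}=\chi_{03}=\chi_{04}=t$. Applying Claim \ref{force} with $A=X_0$, then with $A=X_1$, and then with $A=X_2$, we obtain in turn
\begin{align*}
\chi_{12}=\chi_{13}=\chi_{14}=\chi_{34}&=t+1,\\
\chi_{23}=\chi_{24}&=t+1,\\
\chi_{34}&=t.
\end{align*}
The first and last lines contradict each other. Hence $\alpha_5(H)<(2n)^7$.

\begin{proof}[Proof of Theorem \ref{main}]
Given a large $N$, choose $n=O(\log\log N)$ so that $2^D\ge N$. Then $f^{(4)}_{5,s}(N)\le\alpha_5(H)<(2n)^7$ for all $s\ge11$. The lower bound is \eqref{lower}.
\end{proof}

\section{Proof of Corollary \ref{cor}}

Stepping-up lemmas for the Erd\H{o}s--Rogers function appear in \cite{MS1,FHLL,DHLW}. We can afford any polynomial loss, and this allows a short argument.

\begin{lemma}\label{step}
Let $k\ge5$, $s\ge k+2$ and $n=f^{(k-1)}_{k,s-1}(D)+1$. Then $f^{(k)}_{k+1,s}(2^D)<(2n)^k$.
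\end{lemma}

Taking $D=\lceil\log N\rceil$, we get the upper bound in Corollary \ref{cor} from Theorem \ref{main} by induction on $k$. The lower bound is again \eqref{lower}.

\begin{proof}[Proof of Lemma \ref{step}]
Let $G'$ be a $K^{(k-1)}_{s-1}$-free $(k-1)$-graph on $[D]$ with $\alpha_k(G')<n$. Define a $k$-graph $G$ on $\{0,1\}^D$ by taking as edges the $k$-sets $e$ such that
\begin{enumerate}
\item[(i)] $e$ is a comb whose levels form an edge of $G'$, or
\item[(ii)] $e^0$ is a $1$-comb on two or three vertices, and $e^1$ is a $0$-comb.
\end{enumerate}
Since $k\ge5$, both parts of an edge of type (ii) have at least two vertices.

Suppose that a set $Q$ of $(2n)^k$ vertices spans no $K^{(k)}_{k+1}$. By (i) and Property II, $Q$ contains no comb with $n$ levels. Lemma \ref{split} gives a node $A$ with both parts larger than $(2n)^{k-1}$. Further applications give a chain of two nodes with direction $1$ inside $A^0$, and a chain of $k-3$ nodes with all directions $0$ inside $A^1$. Realize these chains by a $1$-comb on three vertices and a $0$-comb on $k-2$ vertices. Every $k$-subset of the union satisfies (ii), a contradiction. Thus $\alpha_{k+1}(G)<(2n)^k$.

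Now suppose that $P$ is a clique of $G$ on $s$ vertices, and assume first that both its parts have at least two vertices. As $s\ge k+2$, we have $|P^0|\ge4$ or $|P^1|\ge k-1$. In either case, some $k$-set $e\subseteq P$ meets both parts and has $|e^0|\notin\{2,3\}$. So $e$ is an $\eps$-comb for some $\eps$. Exchange one vertex of $e^\eps$ for a second vertex of $P^{1-\eps}$. The new set has parts of sizes $2$ and $k-2$, so it fails (i). Its part with index $\eps$ is an $\eps$-comb on $k-2\ge3$ vertices, and hence not a $(1-\eps)$-comb, so it also fails (ii). This is impossible.

Therefore $P^{1-\eps}=\{v\}$ for some $\eps$ and $v$. Every $k$-subset of $P$ containing $v$ fails (ii), and so is an $\eps$-comb. Hence every triple in $P$ is an $\eps$-comb. By Property I, no two nodes of $P$ satisfy $A\dir{1-\eps}B$, so $P$ is itself a comb. By Property II and (i), its $s-1$ levels form a clique of $G'$, a contradiction.
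\end{proof}

\section{Concluding Remarks}

The count in Section \ref{clique} cannot be improved for this construction. On each side $\eps$, take $r=3$ with $\phi(B_iB_j)=j-i$, and one further node $X\in\mathcal X_1$ with $\phi(PX)=1$ and $\chi(B_1X)=\eps$. All chains of three nodes are then good. For large $D$, a random $\phi$ contains this pattern on nine distinct levels with high probability, and then $H$ contains $K^{(4)}_{10}$. As far as we know, Conjecture \ref{conj} remains open for $k=4$ and $6\le s\le10$.

\end{document}
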